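\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathfrak K}}
\newcommand{\Qu}{{\scriptscriptstyle\mathrm{Q}}}
\newcommand{\bks}{{\scriptscriptstyle\mathrm{BKS}}}
\newcommand{\Hq}{\mathcal{H}^{\Qu}}
\newcommand{\dq}{\delta^{\Qu}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof of the Unitarity of the BKS Pairing
for the Cotangent Bundle of a Compact Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Florentino, Matias, Mour\~ao and Nunes studied the Blattner-Kostant-Sternberg
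(BKS) pairing for a family of half-form corrected quantizations of $T^*K$,
with $K$ a compact Lie group. They proved that the pairing maps are unitary,
that they are compositions of coherent state transforms, and that they give
the parallel transport of the quantum connection. We prove these results
from the Peter-Weyl theorem and calculus, without heat kernels on groups and
without the formulas of Weyl and Kirillov. The main step is the duplication
formula $\sinh 2a=2\sinh a\cosh a$, applied to the Jacobian of the exponential
map. The vertical polarization needs no separate argument, and the unitarity of
Hall's transform is obtained as a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Let $K$ be an $n$-dimensional compact connected Lie group, with Lie algebra
$\K$ and complexification $K_\C$. Left translations and an invariant inner
product identify $T^*K$ with $K\times\K$. For $s>0$, the diffeomorphism
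\[
\psi_s:T^*K\to K_\C,\qquad \psi_s(x,Y)=xe^{isY},
\]
gives $T^*K$ a K\"ahler polarization, while the fibers of $\psi_0$ form the
vertical polarization. Half-form quantization produces a Hilbert space $\Hq_s$
for each $s\geq0$, and the Blattner-Kostant-Sternberg (BKS) pairing produces
maps $B^{\Qu}_{ss'}:\Hq_{s'}\to\Hq_s$ (see \cite{Wo} for the general theory).

The main result of \cite{FMMN2}, contained in theorems 4, 5 and 6 of that
paper, is that $B^{\Qu}_{ss'}$ is unitary for all $s,s'\geq0$, that it is a
composition of coherent state transforms (CST), and that for $s,s'>0$ it is the
parallel transport of the connection $\dq$ defined in \cite{FMMN1} following
\cite{AdPW}. In this paper we give a simpler proof of all these statements
(theorems \ref{pairing}, \ref{unitary} and \ref{transport}).

Fourier analysis on $K$ reduces the problem to one Gaussian integral over $\K$
for each irreducible representation. This reduction is well known
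\cite{Ha1,FMMN2,Hu,LS}, and the difficulty lies in the value of the integral.
In \cite{FMMN2} the value is deduced from Hall's unitarity theorem for the CST
\cite{Ha1}, together with the explicit heat kernel of $K_\C/K$ \cite{Ha2}. Hall
had used the same tools to pair a K\"ahler polarization with the vertical one
\cite{Ha3}. Huebschmann \cite{Hu} evaluates the integral with Kirillov's
character formula. Lempert and Sz\H{o}ke \cite{LS} use Weyl's integration,
character and denominator formulas. These last two computations are short, but
they start from an explicit formula for every irreducible character.

We use only one property of a character: it is a class function which is an
eigenfunction of the Laplacian. Let $j^2$ be the Jacobian of the exponential
map and $\Delta_0$ the Euclidean Laplacian of $\K$. On class functions,
multiplication by $j$ turns the Laplacian of $K$ into $\Delta_0-Q$, where
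$Q=\Delta_0j/j$. Everything follows once $Q$ is known to be constant. Now
$j(2Y)/j(Y)$ is itself a class function in exponential coordinates, and the
Jacobi identity shows that it is an eigenfunction. This gives
\[
4Q(2Y)=Q(Y)+\text{const},
\]
and a solution of this equation which is continuous at $0$ is constant.

Apart from elementary analysis, we assume the Peter-Weyl theorem, Schur's
lemma, the formula for the differential of $\exp$, and the basic properties of
$K_\C$. Highest weights are never used. Roots serve only to recognize one
constant as the number $|\rho|^2$ that appears in the normalizations of
\cite{FMMN2}. For the parallel transport we do not compute the connection, but
use instead the positivity of the integrand in the pairing.

The auxiliary identities below are classical as statements. Lemma \ref{spin}
is a form of Kostant's result that the Casimir element is a scalar on the spin
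module \cite{Ko}; for the role of the Cayley transform in that setting, see
\cite{KM}. Lemma \ref{radial} can be found in \cite[Ch.~II]{He} and corresponds
to the quadratic case of Duflo's theorem. A root-free approach to that theorem,
through Clifford and Weil algebras, is due to Alekseev and Meinrenken
\cite{AM}, and Hong \cite{Ho} has applied it to heat kernels. Doubling also
occurs, in a different form, in the knot-theoretic proof of Duflo's theorem
\cite{BLT}. To our knowledge, the derivation of lemma \ref{radial} from the
duplication formula and the positivity argument of section \ref{s33} are new.

For other families of polarizations and other configuration spaces, see
\cite{KMN,LS,Sz}.

\section{The half-form pairing on $T^*K$}\label{s2}

We follow the conventions of \cite{FMMN2}. Fix $\hbar_0>0$ and an
$\Ad$-invariant inner product $(\cdot\,,\cdot)$ on $\K$ whose Riemannian measure
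$dx$ on $K$ has mass one. Let $X_1,\dots,X_n$ be an orthonormal basis of
left-invariant vector fields, $w^a$ the dual 1-forms, and $y^a$ the
corresponding coordinates on $\K$. The Liouville form is
\[
\epsilon=(-1)^{n(n-1)/2}\,w^1\wedge\dots\wedge w^n\wedge
dy^1\wedge\dots\wedge dy^n,
\]
and the associated measure is $dx\,dY$. Throughout the paper,
\[
m=\frac{s+s'}{2},\qquad A=\ad Y .
\]
The operator $A$ is skew-symmetric, so $\det e^{zA}=1$ for all $z\in\C$. If its
nonzero eigenvalues are $\pm i\alpha_k$, with $\alpha_k>0$, we set
\begin{equation}\label{eta}
\eta(Y)=\det\Big(\frac{\sin A}{A}\Big)^{1/2}
=\prod_k\frac{\sinh\alpha_k}{\alpha_k}.
\end{equation}
This function is positive, real analytic and $\Ad$-invariant on $\K$.

\subsection{The forms $\Omega_s$}

Let $\Omega$ be the left-invariant holomorphic $n$-form on $K_\C$ which extends
$w^1\wedge\dots\wedge w^n$. Put $\Omega_s=\psi_s^*\Omega$ and
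$b=(2i)^n(-1)^{n(n-1)/2}$. The pointwise pairing of the half-forms
$\sqrt{\Omega_s}$ and $\sqrt{\Omega_{s'}}$ is defined as
$(\bar\Omega_s\wedge\Omega_{s'}/b\epsilon)^{1/2}$, and is denoted by
$|\Omega_s|$ when $s=s'$. The first assertion below is proposition 1 of
\cite{FMMN2}.

\begin{proposition}\label{forms}
Let $s,s'\geq0$ and $m>0$. The pointwise pairing of $\sqrt{\Omega_s}$ and
$\sqrt{\Omega_{s'}}$ equals $|\Omega_m|=m^{n/2}\eta(mY)$. Moreover,
\begin{equation}\label{convex}
\sqrt{|\Omega_s|\,|\Omega_{s'}|}\;\geq\;q\,|\Omega_m|,
\qquad\text{where } q=\Big(\frac{ss'}{m^2}\Big)^{n/4}.
\end{equation}
\end{proposition}

\begin{proof}
The left-trivialized differential of $\exp$ at $Y$ is $(1-e^{-A})/A$. Hence
$\psi_s$ pulls the Maurer-Cartan form back to $e^{-isA}(w+N_s\,dy)$, with
$N_s=(e^{isA}-1)/A$. Since $\bar N_s=N_{-s}$ and
\[
N_{s'}-N_{-s}=2i\,e^{i(s'-s)A/2}\,\frac{\sin mA}{A},
\]
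we get
\[
\bar\Omega_s\wedge\Omega_{s'}
=(-1)^{n(n-1)/2}\det(N_{s'}-N_{-s})\,\epsilon=m^n\eta(mY)^2\,b\epsilon .
\]
The function $\log(\sinh t/t)$ is convex, its second derivative being
$t^{-2}-\sinh^{-2}t$. Thus $\eta(mY)^2\leq\eta(sY)\eta(s'Y)$, which gives
(\ref{convex}).
\end{proof}

\subsection{The quantum Hilbert spaces and their BKS pairing}

For $s>0$, consider the measure on $\K$
\[
d\mu_s=e^{-s|Y|^2/\hbar_0}\,|\Omega_s|\,dY .
\]
The space $\Hq_s$ consists of the sections
\begin{equation}\label{section}
\sigma=F(xe^{isY})\,e^{-s|Y|^2/2\hbar_0}\sqrt{\Omega_s},
\end{equation}
with $F$ holomorphic on $K_\C$, for which
$\|\sigma\|^2=\iint|F(xe^{isY})|^2\,dx\,d\mu_s$ is finite. It is a Bergman
space with a positive continuous weight, and so it is complete. The space
$\Hq_0$ consists of the sections (\ref{section}) with $s=0$ and $F\in L^2(K)$.
As in \cite{FMMN2}, its norm is given by
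$\|\sigma\|^2=(\pi\hbar_0)^{n/2}\|F\|^2_{L^2(K)}$.

\begin{definition}
Let $\sigma\in\Hq_s$ and $\sigma'\in\Hq_{s'}$ correspond to $F$ and $F'$. If
$m>0$, their BKS pairing is
\begin{equation}\label{bks}
\langle\sigma,\sigma'\rangle^{\bks}=\int_\K p\;d\mu_m,\qquad
p(Y)=\int_K\overline{F(xe^{isY})}\,F'(xe^{is'Y})\,dx .
\end{equation}
If $s=s'=0$, it is the inner product of $\Hq_0$. The pairing map is defined by
$\langle\sigma,\sigma'\rangle^{\bks}=\langle\sigma,B^{\Qu}_{ss'}\sigma'\rangle$,
where the right-hand side is the inner product of $\Hq_s$.
\end{definition}

By proposition \ref{forms}, (\ref{bks}) is the integral over $T^*K$ of the
pointwise pairing of $\sigma$ and $\sigma'$, taken first along $K$. For
$s,s'>0$ the integral over $T^*K$ converges absolutely, by (\ref{convex}) and
the Cauchy-Schwarz inequality. When one parameter vanishes, the pairing is
defined in \cite{Ha3,FMMN2} on dense subspaces where the convergence is
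absolute, and then extended by continuity. We will see that (\ref{bks}) exists
and is continuous for all $\sigma$ and $\sigma'$, so that it equals this
extension.

\section{The BKS pairing map, the CST and parallel transport}\label{s3}

Let $\Delta=\sum_aX_a^2$ be the Laplace-Beltrami operator of $K$. The letter $R$
runs over the classes of irreducible unitary representations of $K$, extended
holomorphically to $K_\C$. We write $d_R$ for the dimension and $\chi_R$ for the
character. By Schur's lemma, $\Delta R=-c_RR$ for some $c_R\geq0$.

For $\hbar>0$, the CST of $f\in L^2(K)$ is the holomorphic extension $C_\hbar f$
of $e^{\hbar\Delta/2}f$ to $K_\C$ \cite{Ha1}. The existence of this extension
will be part of our proof. We let $C_0$ be the identity. With $\rho$ denoting
half the sum of the positive roots, put
\[
a_s=(\pi\hbar_0)^{n/2}e^{|\rho|^2\hbar_0s},\qquad
S_sF=a_s^{-1/2}\,(F\circ\psi_s)\,e^{-s|Y|^2/2\hbar_0}\sqrt{\Omega_s}.
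\]

\begin{theorem}\label{pairing}
For every $s\geq0$, $W_s=S_s\circ C_{s\hbar_0}$ is a unitary map from $L^2(K)$
onto $\Hq_s$. For all $s,s'\geq0$ and $f,f'\in L^2(K)$,
\[
\langle W_sf,W_{s'}f'\rangle^{\bks}=\langle f,f'\rangle_{L^2(K)} .
\]
\end{theorem}

As $a_m=\sqrt{a_sa_{s'}}$, this contains theorem 4 of \cite{FMMN2} and its
limiting case $s'=0$. We give the proof in section \ref{s32}, after three
lemmas.

\subsection{The duplication formula and a Gaussian integral}\label{s31}

Let $A_a=\ad X_a$ and $\kappa=-\frac1{24}\sum_a\tr A_a^2$. For $Y$ near $0$ and
$x$ near the identity, define
\[
j(Y)=\det\Big(\frac{\sinh(A/2)}{A/2}\Big)^{1/2},\qquad
h(x)=\det\Big(\frac{1+\Ad x}{2}\Big)^{1/2}.
\]
Then $h$ is a class function and $h(e^Y)^2=\det\cosh(A/2)$. The duplication
formula for $\sinh$ therefore reads
\begin{equation}\label{dup}
j(2Y)=j(Y)\,h(e^Y).
\end{equation}

\begin{lemma}\label{spin}
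Near the identity, $\Delta h=-3\kappa h$.
\end{lemma}

\begin{proof}
The matrix $M=\Ad x$ is orthogonal, so its Cayley transform $T=1-2(1+M)^{-1}$
is skew-symmetric. From $X_aM=MA_a$ and $\tr A_a=0$ we obtain
\[
X_a\log h=\tfrac14\tr(TA_a),\qquad X_aT=\tfrac12(1+T)A_a(1-T).
\]
Since $X_a^2h/h=X_a^2\log h+(X_a\log h)^2$, it follows that
\[
\frac{\Delta h}{h}=\frac18\sum_a\tr A_a^2
+\frac1{16}\sum_a\Big((\tr TA_a)^2-2\tr(TA_aTA_a)\Big).
\]
The first term is $-3\kappa$. To see that the second vanishes, let
\[
r_{kluv}=\sum_a(A_a)_{kl}(A_a)_{uv}=([[X_k,X_l],X_u],X_v).
\]
The Jacobi identity says that $r_{kluv}+r_{lukv}+r_{uklv}=0$. Multiply by
$T_{kl}T_{uv}$ and sum over all indices. The first summand gives
$\sum_a(\tr TA_a)^2$, and each of the other two gives $-\sum_a\tr(TA_aTA_a)$.
\end{proof}

\begin{lemma}\label{radial}
Let $u$ be a smooth class function near the identity with $\Delta u=-cu$, and
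let $v=u\circ\exp$. Then, near $0$,
\[
\Delta_0(jv)=-(c+\kappa)\,jv .
\]
\end{lemma}

\begin{proof}
In exponential coordinates, the metric of $K$ is
$G=\big(\sinh(A/2)/(A/2)\big)^2$, and its volume density is $j^2$. The
$\Ad$-invariance of $v$ gives $[Y,\nabla v(Y)]=0$, whence
$G^{-1}\nabla v=\nabla v$. So the equation $\Delta u=-cu$ becomes
$j^{-2}\operatorname{div}(j^2\nabla v)=-cv$, that is,
\begin{equation}\label{pot}
\Delta_0(jv)=(Q-c)\,jv,\qquad Q=\Delta_0j/j .
\end{equation}
To find $Q$, take $u=h$, which is allowed by lemma \ref{spin}. By (\ref{dup}),
$jv$ is then the function $j(2Y)$, and (\ref{pot}) gives
$4Q(2Y)=Q(Y)-3\kappa$. Iterating,
\[
Q(Y)+\kappa=4^{-k}\big(Q(2^{-k}Y)+\kappa\big)\qquad(k\geq1).
\]
Letting $k\to\infty$, we conclude that $Q=-\kappa$.
\end{proof}

\begin{lemma}\label{gauss}
Let $\gamma_t(Y)=(\pi t)^{-n/2}e^{-|Y|^2/t}$, with $t>0$. For every $R$,
\begin{equation}\label{gaussint}
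\int_\K R(e^{2iY})\,\eta(Y)\,\gamma_t(Y)\,dY=e^{t(c_R+\kappa)}\,\mathrm{Id}.
\end{equation}
Moreover, $\kappa=|\rho|^2$.
\end{lemma}

\begin{proof}
The integral commutes with $R(K)$, so by Schur's lemma it suffices to compute
its trace $E(t)=\int\varphi\,\gamma_t\,dY$, where
$\varphi(Y)=\eta(Y)\chi_R(e^{2iY})$. Near $0$, $\varphi$ is obtained from the
power series $j(Y)\chi_R(e^Y)$ by the substitution $Y\mapsto2iY$. Lemma
\ref{radial} thus gives
\[
\Delta_0\varphi=4(c_R+\kappa)\,\varphi
\]
near $0$, and then on all of $\K$, because $\varphi$ is real analytic. Both
$\varphi$ and $\Delta_0\varphi$ are $O(e^{C|Y|})$, so we may integrate by parts
against a Gaussian (multiply the Gaussian by a cutoff and pass to the limit).
As $\partial_t\gamma_t=\frac14\Delta_0\gamma_t$, we find $E'=(c_R+\kappa)E$.
Also $E(t)\to\varphi(0)=d_R$ as $t\to0$. This proves (\ref{gaussint}).

The equality $\kappa=|\rho|^2$ is the strange formula of Freudenthal and de
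Vries \cite{FV}, and it can be read off from (\ref{gaussint}). For the trivial
representation, after rescaling $Y$,
\[
e^{t\kappa}=(t/\pi)^{n/2}\int_\K\eta(tY)\,e^{-t|Y|^2}\,dY .
\]
Put $\ell(Y)=\sum_k\alpha_k$, in the notation of (\ref{eta}). Then
$(1+2t\ell)^{-n}e^{t\ell}\leq\eta(tY)\leq e^{t\ell}$, so taking $t$-th roots and
letting $t\to\infty$ yields $\kappa=\max_Y(\ell(Y)-|Y|^2)$. The closed positive
Weyl chamber meets every adjoint orbit and contains $\rho$. On it,
$\ell(Y)-|Y|^2=|\rho|^2-|Y-\rho|^2$, so the maximum is $|\rho|^2$.
\end{proof}

\subsection{Unitarity of the pairing map}\label{s32}

\begin{proof}[Proof of theorem \ref{pairing}]
For a function $F$ on $K$ or on $K_\C$, let
$\widehat F(R)=\int_KF(x)R(x)^{-1}dx$. If $F$ is holomorphic, the function
$x\mapsto F(xg)$ has Fourier coefficients $R(g)\widehat F(R)$. Indeed, this holds
for $g\in K$, and both sides are holomorphic in $g$. Now $R(e^{isY})$ is a
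one-parameter group of Hermitian matrices. Parseval's identity therefore gives,
for the function $p$ in (\ref{bks}) and all $s,s'\geq0$,
\begin{equation}\label{parseval}
p(Y)=\sum_Rd_R\,\big\langle R(e^{imY})\widehat F(R),\,
R(e^{imY})\widehat{F'}(R)\big\rangle ,
\end{equation}
where $\langle Z,Z'\rangle=\tr(Z^*Z')$. Set $I_R(s)=a_se^{s\hbar_0c_R}$. In lemma
\ref{gauss}, take $t=m\hbar_0$ and replace $Y$ by $mY$. For $m>0$ and any
matrices $Z,Z'$, this gives
\begin{equation}\label{term}
\int_\K\big\langle R(e^{imY})Z,\,R(e^{imY})Z'\big\rangle\,d\mu_m
=I_R(m)\,\langle Z,Z'\rangle .
\end{equation}

First take $s=s'>0$ and $F=F'$. The terms of (\ref{parseval}) are then
nonnegative and can be integrated one by one. For every holomorphic $F$ we get
\[
\|\sigma\|^2=\sum_Rd_R\,I_R(s)\,\|\widehat F(R)\|^2 .
\]
The same formula holds on $\Hq_0$, by the definition of its norm. Hence, for
$s\geq0$, the relation
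\begin{equation}\label{coeff}
\widehat f(R)=I_R(s)^{1/2}\,\widehat F(R)
\end{equation}
defines an isometry $\sigma\mapsto f$ from $\Hq_s$ to $L^2(K)$. Its range is
closed and contains all matrix elements, so it is onto. Relation (\ref{coeff})
means that $\sqrt{a_s}\,F$ restricts to $e^{s\hbar_0\Delta/2}f$ on $K$. Thus
$C_{s\hbar_0}f$ exists, and $W_s$ is the inverse of this unitary map.

Now let $\sigma=W_sf$ and $\sigma'=W_{s'}f'$. The case $s=s'=0$ has just been
settled, so assume $m>0$. Since $I_R$ is an exponential function,
\[
I_R(m)=I_R(s)^{1/2}I_R(s')^{1/2}.
\]
By (\ref{term}) and (\ref{coeff}), the term of (\ref{parseval}) indexed by $R$
has integral $d_R\langle\widehat f(R),\widehat{f'}(R)\rangle$. By the same
formulas and the Cauchy-Schwarz inequality, its norm in $L^1(\mu_m)$ is at most
$d_R\|\widehat f(R)\|\,\|\widehat{f'}(R)\|$. These bounds add up to at most
$\|f\|\,\|f'\|$. So $p$ is integrable, and
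$\int p\,d\mu_m=\langle f,f'\rangle_{L^2(K)}$.
\end{proof}

\begin{theorem}\label{unitary}
For all $s,s'\geq0$, the BKS pairing map is unitary, and
\[
B^{\Qu}_{ss'}=W_sW_{s'}^{-1}
=S_s\circ C_{s\hbar_0}\circ C_{s'\hbar_0}^{-1}\circ S_{s'}^{-1}.
\]
In particular, $B^{\Qu}_{ss'}\circ B^{\Qu}_{s's''}=B^{\Qu}_{ss''}$.
\end{theorem}

\begin{proof}
By theorem \ref{pairing}, the maps $W_s$ and $W_{s'}$ are unitary and
$\langle W_sf,W_{s'}f'\rangle^{\bks}=\langle W_sf,W_sf'\rangle$ for all $f,f'$.
\end{proof}

\begin{remark}
In \cite{FMMN2}, the spaces $\Hq_s$, $s\geq0$, are assembled into a bundle by
means of the maps $\sqrt{a_s}\,W_s$. In that trivialization the pairing is
$a_m\langle f,f'\rangle_{L^2(K)}$. Hence the pairing and the Hermitian structure
are both continuous at the vertical polarization.
\end{remark}

\begin{remark}
The image of $a_s^{-1}dx\,d\mu_s$ under $\psi_s$ is the measure
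$d\nu_{s\hbar_0}$ on $K_\C$, in the explicit form given in \cite{Ha2,FMMN2}. The
first assertion of theorem \ref{pairing} is therefore Hall's theorem that
$C_\hbar$ maps $L^2(K)$ unitarily onto the holomorphic functions in
$L^2(K_\C,d\nu_\hbar)$.
\end{remark}

\subsection{Relation with the quantum connection}\label{s33}

For $s>0$, the map $\iota_s:g\sqrt{\Omega_s}\mapsto g\,|\Omega_s|^{1/2}$ embeds
$\Hq_s$ isometrically in $L^2(T^*K,\epsilon)$. The connection $\dq$ of
\cite{FMMN1,FMMN2} is differentiation in this fixed Hilbert space, followed by
orthogonal projection onto $\iota_s\Hq_s$. So a section $s\mapsto\sigma_s$ is
horizontal when $\iota_s\sigma_s$ is of class $C^1$ in $s$ and its derivative is
orthogonal to $\iota_s\Hq_s$.

\begin{theorem}\label{transport}
The horizontal sections of $\dq$ are exactly the sections $s\mapsto W_sf$, with
$f\in L^2(K)$. Hence, for $s,s'>0$, the parallel transport from $\Hq_{s'}$ to
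$\Hq_s$ is $B^{\Qu}_{ss'}$.
\end{theorem}

\begin{proof}
Consider the isometries $V_s=\iota_sW_s$. Take $\sigma=W_sf$ and
$\sigma'=W_{s'}f$, with the same $f$. By (\ref{coeff}), every term of
(\ref{parseval}) is nonnegative, so $p\geq0$. Then (\ref{convex}) and theorem
\ref{pairing} give
\[
\langle V_sf,V_{s'}f\rangle
=\int_\K p\,\frac{\sqrt{|\Omega_s|\,|\Omega_{s'}|}}{|\Omega_m|}\,d\mu_m
\;\geq\;q\,\|f\|^2 .
\]
Thus $V_s^*V_{s'}$ is self-adjoint and $q\leq V_s^*V_{s'}\leq1$. Since
$ss'/m^2=1-(s-s')^2/4m^2$, we obtain, locally uniformly on $\R_+$,
\begin{equation}\label{bounds}
\|V_s^*V_{s'}-1\|=O(|s-s'|^2),\qquad \|V_s-V_{s'}\|=O(|s-s'|).
\end{equation}

If $f$ is a matrix element of $R$, then
\[
V_sf=I_R(s)^{-1/2}f(xe^{isY})\,e^{-s|Y|^2/2\hbar_0}\,s^{n/4}\eta(sY)^{1/2}.
\]
This function and its $s$-derivative are dominated by a Gaussian, locally
uniformly in $s$, so $s\mapsto V_sf$ is of class $C^1$ in $L^2(T^*K,\epsilon)$.
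For finite sums of matrix elements, the second estimate in (\ref{bounds}) bounds
the derivative by $C\|f\|$, locally uniformly in $s$. By density, $V_sf$ is of
class $C^1$ for every $f\in L^2(K)$. The first estimate now yields
\[
V_s^*\,\frac{d}{ds}V_sf=\lim_{s'\to s}\frac{(V_s^*V_{s'}-1)f}{s'-s}=0,
\]
so $W_sf$ is horizontal.

These sections pass through every point of every fiber. There are no others,
because the difference of two horizontal sections is orthogonal to its
derivative and so has constant norm. The parallel transport is therefore
$W_sW_{s'}^{-1}$, which equals $B^{\Qu}_{ss'}$ by theorem \ref{unitary}.
\end{proof}

We note in closing that the equality $\kappa=|\rho|^2$ was needed only to match
the constant $a_s$ of \cite{FMMN2}. If $a_s$ is defined with $\kappa$ in place
of $|\rho|^2$, all three theorems are proved without reference to a maximal
torus.

\end{document}
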